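\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand{\D}{\mathbf D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Fix}{\operatorname{Fix}}
\renewcommand{\theenumi}{\roman{enumi}}

\title{A short proof of Handel's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Handel's fixed point theorem in the strong form due
to Le Calvez, which provides a simple closed curve of index $1$. The only
result from dynamics that we quote is Franks' lemma. If the theorem failed,
there would be a Lyapunov function whose mountain pass levels between
consecutive $\omega$-limit points increase strictly all the way around the
circle.
\end{abstract}

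\maketitle
\setcounter{section}{-1}

\section{Introduction}

Handel's theorem \cite{Ha} detects a fixed point of an orientation preserving
homeomorphism $f$ of the open unit disk $\D$ from the asymptotic behaviour of
finitely many orbits. Each orbit travels from one point of the circle $S^1$ to
another, the corresponding oriented chords turn around a convex polygon, and
$f$ is assumed to extend to the boundary. Applications to surface
homeomorphisms, such as those of Franks \cite{Fr2} and Matsumoto \cite{M},
need more than a fixed point: they need a simple closed curve of index $1$.
Here the \emph{index} of a simple closed curve $C\subset\D\setminus\Fix(f)$ is
the degree of the map $z\mapsto (f(z)-z)/|f(z)-z|$ from $C$ to $S^1$.

Handel's proof relies on Nielsen--Thurston theory for the complement of the
orbits. Le Calvez \cite{LeC1} found a proof within classical Brouwer theory,
based on brick decompositions, and obtained the curve of index $1$ with no
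extra hypothesis. Xavier \cite{X} simplified the combinatorial part of that
proof, starting from Propositions 2.2 and 3.1 of \cite{LeC1}, and extended the
theorem to other polygons. Le Calvez \cite{LeC2} then gave a Morse theoretical
proof, which is the closest to ours. We prove the following statement.

\begin{thm}\label{main}
Let $f$ be an orientation preserving homeomorphism of $\D$ and let $n\geq3$.
Suppose we are given points $z_i\in\D$ and $\alpha_i,\omega_i\in S^1$, for
$i\in\Z/n\Z$, such that:
\begin{enumerate}
\item $f^k(z_i)$ tends to $\alpha_i$ as $k\to-\infty$ and to $\omega_i$ as
$k\to+\infty$;
\item the $2n$ points $\alpha_i,\omega_i$ are pairwise different;
\item the open arc of the oriented circle from $\omega_{i-1}$ to $\omega_i$
contains $\alpha_{i+1}$ and no other of these points;
\item $f$ extends continuously to each of these $2n$ points.
\end{enumerate}
Then $\D\setminus\Fix(f)$ contains a simple closed curve of index $1$.
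\end{thm}

\noindent\textbf{Remarks}

(1) By (i), the extension fixes the $\alpha_i$ and the $\omega_i$. As in
\cite{LeC2}, we do not ask it to be a homeomorphism. Thus the statement
contains Theorem 0.1 of \cite{LeC1}.

(2) Since $n\geq3$, the six points
$\alpha_i,\omega_{i-1},\alpha_{i+1},\omega_i,\alpha_{i+2},\omega_{i+1}$ are
distinct and lie on $S^1$ in this cyclic order. We use (iii) only through two
consequences of this:
\begin{itemize}
\item[\textbf{(A)}] $\{\alpha_i,\omega_i\}$ separates $\alpha_{i+1}$ from
$\omega_{i+1}$ on $S^1$;
\item[\textbf{(B)}] $\{\alpha_i,\alpha_{i+1}\}$ separates $\omega_{i-1}$ from
$\omega_i$ on $S^1$.
\end{itemize}

\medskip
The general strategy is Le Calvez's. One assumes that $f$ has no closed chain
of free disks, and builds a maximal free decomposition in the sense of Sauzet
\cite{Sa}, adapted to the ends of the orbits as in \cite{LeC1,X}. One then
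cuts the ordered set of bricks at a suitable level, as in \cite{LeC2}. More
precise credits accompany the individual statements, all of which are proved
here. The proof is short for three reasons.
\begin{itemize}
\item Our bricks form a true partition, and need not be closed or be surfaces.
So there is no trivalent skeleton to construct, and Franks' lemma suffices
without its refinement by Guillou and Le Roux (see \cite[p.~39]{LeR}).
\item The non-planarity of $K_{3,3}$ deals with the fixed points and with the
bricks that are local maxima. It replaces the case analyses of the boundary of
a brick in \cite[Proposition 2.2]{LeC1} and \cite[Lemma 4.2]{LeC2}, as well as
the theorem of Brown and Kister \cite{BK}. No singular components have to be
carried through the argument.
\item The combinatorial part is a single inequality $c_{i-1}<c_i$ between $n$
minimax values. It is obtained by applying $f$ once to a path.
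\end{itemize}

Section \ref{s:brouwer} recalls Franks' lemma and constructs small translation
arcs. Section \ref{s:bricks} introduces the bricks and the Lyapunov function,
and ends with the plan of the rest of the proof, which occupies Sections
\ref{s:trees} to \ref{s:end}. We close the introduction with some definitions
and two facts of plane topology.

A set $X\subset\D$ is \emph{free} if $f(X)\cap X=\emptyset$. We write
$M=\D\setminus\Fix(f)$; this open invariant set contains every free set. A
\emph{line} from $\xi\in S^1$ to $\eta\in S^1$ is a continuous map $\R\to M$,
not necessarily injective, which tends to $\xi$ at $-\infty$ and to $\eta$ at
$+\infty$. Paths are often identified with their images.
\begin{itemize}
\item[\textbf{(T1)}] Two lines meet if the ends of one separate the ends of
the other on $S^1$.
\item[\textbf{(T2)}] The plane does not contain six pairwise disjoint nonempty
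sets $P_1,P_2,P_3,Q_1,Q_2,Q_3$ such that the nine unions $P_j\cup Q_k$ are
path connected.
\end{itemize}
The first is a standard consequence of the Jordan curve theorem. For the
second, choose a point in each set and a path in each union. This defines a
continuous map from $K_{3,3}$ to the plane under which any two edges without a
common vertex have disjoint images. By a classical theorem of van Kampen and
Hanani \cite{vK,Ch}, there is no such map.

\section{Background from Brouwer theory}\label{s:brouwer}

A \emph{closed chain} is a family $(X_j)_{j\in\Z/r\Z}$, $r\geq1$, of subsets
of $\D$ such that, for every $j$, some iterate $f^k(X_j)$ with $k\geq1$ meets
$X_{j+1}$. Following \cite{LeC1}, we call $f$ \emph{recurrent} if it has a
closed chain of pairwise disjoint free open topological disks.

\begin{prop}[Franks' lemma \cite{Fr1}]\label{franks}
A recurrent orientation preserving homeomorphism of $\D$ has a simple closed
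curve of index $1$.
\end{prop}

The next remark is well known.

\begin{prop}\label{chain}
If $f$ is not recurrent, there is no closed chain of pairwise disjoint, free,
path connected sets. In particular, the iterates $f^k(X)$, $k\in\Z$, of a free
path connected set $X$ are pairwise disjoint.
\end{prop}

\begin{proof}
Given such a chain, choose $x_j\in X_j$ and $k_j\geq1$ with
$f^{k_j}(x_j)\in X_{j+1}$, and join $f^{k_{j-1}}(x_{j-1})$ to $x_j$ by a path
in $X_j$. These paths are compact, free and pairwise disjoint, so they have
pairwise disjoint, free, connected open neighbourhoods. Each neighbourhood
contains an open disk containing both ends of the path, and these disks form a
closed chain. The last assertion is the case $r=1$.
\end{proof}

We need translation arcs of controlled size, as in \cite[Section 3]{LeC1}. The
use of three arcs below comes from Lemma 3.2 of that paper, and the shrinking
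disk is classical.

\begin{prop}\label{arc}
Suppose $f$ is not recurrent. Let $z\in M$, and let $V\subset\D$ be a convex
open set containing $z$ and $f(z)$. Then there is an arc
$\gamma\subset V\cup f(V)$ from $z$ to $f(z)$ which becomes free when either
endpoint is removed. In particular $\gamma\subset M$.
\end{prop}

\begin{proof}
Let $\Omega$ be the component of $V\cap M$ containing $z$. Suppose that
$\Omega$ is free, so that $f(z)\notin\Omega$. Join $z$ to $f(z)$ in $V$ by
three arcs which meet only at their endpoints. Their first points outside
$\Omega$ are three distinct fixed points $p_1,p_2,p_3$, and every set
$f^k(\Omega)\cup\{p_j\}$ is path connected. The sets
$\Omega,f(\Omega),f^2(\Omega)$ are pairwise disjoint by Proposition
\ref{chain}. This contradicts (T2).

So $\Omega$ contains a point together with its image. Hence there is an
embedding $\varphi\colon\overline\D\to\Omega$ with $\varphi(0)=z$ whose image
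is not free. Let $r>0$ be the least number such that
$\Delta=\varphi(r\overline\D)$ is not free. The interior of $\Delta$ is free,
and therefore disjoint from $f(\Delta)$ and from $f^{-1}(\Delta)$. Choose
$x\in\Delta\cap f^{-1}(\Delta)$. Then $x$ and $f(x)$ are distinct points of
$\partial\Delta$, and the two radii ending at these points form an arc from
$x$ to $f(x)$ through $z$. In interval notation along this arc, the set
$E=[x,f(x))$ is free, because $f$ sends $(x,f(x))$ outside $\Delta$. By
Proposition \ref{chain} the iterates of $E$ are pairwise disjoint. Put
\[
\gamma=[z,f(x))\cup f([x,z]).
\]
With either endpoint removed, this arc has the form $E'\cup f(E'')$ for a
partition $E=E'\sqcup E''$. Such a set is disjoint from its image
$f(E')\cup f^2(E'')$.
\end{proof}

By Proposition \ref{franks}, Theorem \ref{main} follows from:

\begin{thm}\label{rec}
Under the hypotheses of Theorem \ref{main}, $f$ is recurrent.
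\end{thm}

\emph{From now on we assume that $f$ satisfies these hypotheses and is not
recurrent.}

\section{Brick decompositions}\label{s:bricks}

Call a set $X\subset M$ \emph{polygonal} if its intersection with each closed
square contained in $M$ is a finite union of points, open segments and open
triangles. This class is stable under differences, under unions that are
locally finite in $M$, and under taking components. Near any $x\in M$, a
polygonal set is, apart possibly from $x$ itself, a union of radii of a small
disk centred at $x$. Consequently:
\begin{itemize}
\item[\textbf{(P)}] If $X$ is polygonal and connected, any point of
$\overline X\cap M$ can be joined to any point of $X$ by a path which lies in
$X$, except possibly for its origin.
\end{itemize}

A \emph{free decomposition} is a locally finite partition of $M$ into free
connected polygonal sets, called \emph{bricks}. Two distinct bricks are
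\emph{neighbours} if their union is connected, that is, if one of them meets
the closure of the other. The decomposition is \emph{maximal} if the union of
two neighbours is never free.

\begin{prop}\label{exist}
Let $\mathcal X$ be a family of pairwise disjoint free connected polygonal
sets, locally finite in $M$. There is a maximal free decomposition in which
every member of $\mathcal X$ lies in a brick.
\end{prop}

\begin{proof}
Among the half-open dyadic squares whose closure is a free subset of $\D$,
take those that are maximal for inclusion. They partition $M$. The partition
is locally finite, because all sufficiently small squares near a given point
of $M$ have free closure. Remove $\bigcup\mathcal X$ from each square; what
remains has finitely many components. These components and the members of
$\mathcal X$ form a free decomposition. An increasing union of free connected
sets is free and connected, so Zorn's lemma gives a coarser free decomposition
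in which no further bricks can be merged.
\end{proof}

Fix a maximal free decomposition. Write $b\preceq b'$ if there are bricks
$b=b^0,\dots,b^r=b'$, $r\geq0$, such that $f(b^j)$ meets $b^{j+1}$ for $j<r$.
By Proposition \ref{chain} this is a partial order. Enumerate the bricks as
$b_1,b_2,\dots$, and define $h\colon M\to(0,1]$ on each brick $b$ to be the
constant
\[
h(b)=\sum_{m\,:\,b_m\preceq b}2^{-m}.
\]
The brick of $f(x)$ is strictly greater than the brick of $x$. Hence
\begin{equation}\label{lyap}
h\circ f>h,\quad\text{and $h$ takes finitely many values on each compact
subset of $M$.}
\end{equation}

The next proposition says that $h$ has no local maximum. For the usual brick
decompositions it is due to Sauzet \cite{Sa} when there is no fixed point, and
to Le Calvez \cite[Proposition 2.2]{LeC1} in general. The idea of passing from
one neighbour to a higher one comes from their proofs.

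\begin{prop}\label{up}
Every $x\in M$ is joined to $f(x)$ by a path on which $h\geq h(x)$.
\end{prop}

\begin{proof}
Let $b$ be the brick of $x$. We use three immediate consequences of local
finiteness and (P).
\begin{itemize}
\item A connected subset of $M$ which meets both $b$ and $M\setminus b$ meets
a neighbour of $b$.
\item Any point of $b$ is joined to any point of a neighbour $e$ by a path
that lies first in $b$ and then in $e$.
\item Let $X$ be $b$ or $f^{-1}(b)$. If a path in $M$ starts outside $X$ and
meets $X$, we may \emph{stop it at $X$}, that is, keep its largest initial
part disjoint from $X$. The union of this part with $X$ is path connected.
\end{itemize}

If some neighbour $e$ of $b$ meets $f(b)$, then $b\cup e\cup f(b)$ contains
the required path. Suppose that none does. By maximality, every neighbour $e$
then meets $f^{-1}(b)$, and so $h(e)<h(b)$. The sets $f^{-1}(b)$, $b$, $f(b)$
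are pairwise disjoint by \eqref{lyap}. We construct three more sets to
contradict (T2).

By Proposition \ref{arc} with $V=\D$, the brick $b$ has a neighbour $e_0$.
Suppose that a neighbour $e_j$ has been chosen. As $f(e_j)$ meets $b$, there
is a path that lies first in $f(b)$, then in $f(e_j)$, and ends in $b$. Stop
it at $b$ and call the result $\sigma_j$. We have $h>h(e_j)$ on $\sigma_j$, so
$\sigma_j$ is disjoint from $b\cup e_j$. Since
$f^{-1}(\sigma_j)\subset b\cup e_j$, the set $\sigma_j$ is free. It meets
$f(b)$, so it misses $f^{-1}(b)$; otherwise $b$ and $\sigma_j$ would form a
closed chain.

The path $\sigma_j$ meets at least one neighbour of $b$, and only finitely
many. Let $e_{j+1}$ be one of them on which $h$ is largest. Then
$h(e_{j+1})>h(e_j)$. Take a path in $e_{j+1}$ from a point of $\sigma_j$ to
$f^{-1}(b)$, stop it at $f^{-1}(b)$, and call the result $\tau_j$. As
$e_{j+1}$ misses $f(b)$, the path $\tau_j$ starts on the final part
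$\sigma_j\setminus f(b)$ of $\sigma_j$. Thus the set
\[
Z_j=\bigl(\sigma_j\setminus f(b)\bigr)\cup\tau_j\ \subset\ f(e_j)\cup e_{j+1}
\]
is disjoint from each of $f^{-1}(b)$, $b$, $f(b)$, and its union with each of
them is path connected.

Let $j<k$. The bricks $e_0,e_1,\dots$ are distinct, so
$f(e_j)\cap f(e_k)=\emptyset$ and $e_{j+1}\cap e_{k+1}=\emptyset$. Moreover
$f(e_k)$ misses $e_{j+1}$ because $h(e_{j+1})\leq h(e_k)$, and $\sigma_j$
misses $e_{k+1}$ by the choice of $e_{j+1}$. Hence $Z_0,Z_1,Z_2$ are pairwise
disjoint, which contradicts (T2).
\end{proof}

Here is the plan of what follows. In Section \ref{s:trees} we choose the
decomposition so that each of the $2n$ points can be reached by a ray along
which $h$ takes only values that it takes on the corresponding half-orbit. In
Section \ref{s:lines} we join $\alpha_i$ to $\omega_i$ by a line that never
descends through a given level of $h$. In Section \ref{s:end} we apply this at
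the mountain pass level between $\omega_i$ and $\omega_{i+1}$.

\section{Construction of an adapted decomposition}\label{s:trees}

The following is a light version of the thickened trees of \cite{LeC1} and
\cite{X}.

\begin{prop}\label{tree}
Let $\xi$ be $\omega_i$ or $\alpha_i$, and let $W$ be a round open disk
centred at $\xi$. For $K$ large, put $y_k=f^{K+k}(z_i)$ in the first case and
$y_k=f^{-K-k}(z_i)$ in the second. There are pairwise disjoint, free,
connected polygonal sets $X_k\subset W$, $k\geq0$, such that:
\begin{itemize}
\item $y_k\in X_k$, the closure of $X_k$ is a compact subset of $M$, and
$X_k\to\xi$ as $k\to+\infty$;
\item the union $Y$ of the $X_k$ is connected, and contains a path
$\rho\colon[0,+\infty)\to Y$ which tends to $\xi$.
\end{itemize}
\end{prop}

\begin{proof}
Apply Proposition \ref{arc}, taking for $V$ the intersections of $\D$ with
smaller and smaller disks centred at $\xi$. We obtain arcs $\gamma_k$ from
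$y_k$ to $y_{k+1}$ such that $\gamma_k\setminus\{y_k\}$ is free. By (iv) they
converge to $\xi$. Take $K$ so large that they all lie in $W$.

Let $X_0\subset W$ be a free closed square centred at $y_0$. Suppose that
$X_0,\dots,X_k$ have been built, and that their union $Y_k$ is compact,
connected, and a neighbourhood of $y_k$. By Proposition \ref{chain}, no $X_m$
contains two points of the orbit, so $y_{k+1}\notin Y_k$. Some subarc of
$\gamma_k\setminus\{y_k\}$ joins $Y_k$ to $y_{k+1}$. Being compact and free,
it has a free, compact, connected polygonal neighbourhood $P\subset W$, which
we take within distance $2^{-k}$ of $\gamma_k$. Let $X_{k+1}$ be the component
of $P\setminus Y_k$ containing $y_{k+1}$. It is closed in $P\setminus Y_k$,
and its closure meets $Y_k$ because $P$ is connected. So
$Y_{k+1}=Y_k\cup X_{k+1}$ is compact, connected, and a neighbourhood of
$y_{k+1}$. This completes the induction.

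Join two indices $k,m$ by an edge when $X_k\cup X_m$ is connected. The
resulting graph is infinite and connected, and it is locally finite because
$X_k\to\xi$. By K\"onig's lemma it contains an infinite path $k_0,k_1,\dots$
without repetition. To obtain $\rho$, concatenate paths from $y_{k_l}$ to
$y_{k_{l+1}}$ in $X_{k_l}\cup X_{k_{l+1}}$.
\end{proof}

Apply this to the $2n$ points, with pairwise disjoint disks $W$. Denote by
$Y_i^+,\rho_i^+$ the set and the ray obtained at $\omega_i$, and by
$Y_i^-,\rho_i^-$ those obtained at $\alpha_i$. By Proposition \ref{exist}
there is a maximal free decomposition in which every one of the sets $X_k$
lies in a brick. We fix it, together with its function $h$. Then:
\begin{itemize}
\item[\textbf{(E)}] Every point of $Y_i^\pm$ lies in the same brick as a point
$f^{\pm k}(z_i)$ with $k\geq0$, and $k\to+\infty$ as the point goes to
infinity along $\rho_i^\pm$.
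\end{itemize}

\section{Construction of the lines $\Gamma_i$}\label{s:lines}

The next proposition plays the role of \cite[Proposition 4.4]{LeC2}.

\begin{prop}\label{line}
Let $c\in\R$, and put $L=\{h<c\}$ and $U=\{h\geq c\}$. For every $i$ there is
a line $\Gamma_i$ from $\alpha_i$ to $\omega_i$ which follows $\rho_i^-$
(backwards) near $-\infty$, follows $\rho_i^+$ near $+\infty$, and satisfies
\[
\Gamma_i(s)\in U\ \text{ and }\ s'\geq s\quad\Longrightarrow\quad
\Gamma_i(s')\in U.
\]
\end{prop}

\begin{proof}
By Proposition \ref{up}, $f$ maps each component of $U$ into itself. So the
points of the orbit of $z_i$ that lie in $U$ all belong to one component $A$
of $U$; if there are none, put $A=\emptyset$. The set $N=L\cup A$ is a union
of bricks, and contains $Y_i^-$ and $Y_i^+$ by (E). Its complement in $M$ is a
union of components of $U$, so $f^{-1}(N)\subset N$.

Let $C$ be the component of $N$ containing $Y_i^+$. It contains two
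consecutive points of the orbit, so it meets the connected set
$f^{-1}(C)\subset N$. Therefore $f^{-1}(C)\subset C$. It follows that $C$
contains the whole orbit, and hence $Y_i^-$. By (P) there is a line $\Gamma$
in $C$ which begins along $\rho_i^-$ and ends along $\rho_i^+$.

If $A=\emptyset$, this line lies in $L$ and we are done. If the whole orbit
lies in $A$, then so do $Y_i^-$ and $Y_i^+$, and we may choose $\Gamma$ in
$A$. In the remaining case, (E) shows that $\Gamma$ lies in $L$ near $-\infty$
and in $A$ near $+\infty$. Follow $\Gamma$ up to the time
$\inf\{s:\Gamma(s)\in A\}$, then use (P) to continue inside $A$ to a final
part of $\rho_i^+$ contained in $A$.
\end{proof}

\section{Proof that $f$ is recurrent}\label{s:end}

For $i\in\Z/n\Z$ define the mountain pass level
\[
c_i=\sup\Bigl\{\,\inf_\mu h\ :\ \mu\text{ is a line from $\omega_i$ to
$\omega_{i+1}$}\Bigr\}\in[0,1],
\]
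with the convention $\sup\emptyset=0$.

\begin{prop}\label{ineq}
For every $i\in\Z/n\Z$ we have $c_{i-1}<c_i$.
\end{prop}

\begin{proof}
Apply Proposition \ref{line} with $c=c_i$. By (A) and (T1), the lines
$\Gamma_i$ and $\Gamma_{i+1}$ pass through a common point $x$.

Suppose that $h(x)\geq c_i$. The parts of $\Gamma_i$ and $\Gamma_{i+1}$ after
$x$ form a line $\mu$ from $\omega_i$ to $\omega_{i+1}$ on which $h\geq c_i$.
Since $h$ increases strictly along orbits, (E) gives $c'>c_i$ such that
$h\geq c'$ on $\mu$ outside a compact part. There we also have
$h\circ f>c'$. On the compact part, $h\circ f$ takes finitely many values, all
greater than $c_i$. Hence $\inf_{f(\mu)}h>c_i$. But by (iv), $f(\mu)$ is again
a line from $\omega_i$ to $\omega_{i+1}$. This contradicts the definition of
$c_i$.

So $h(x)<c_i$, and the parts of $\Gamma_i$ and $\Gamma_{i+1}$ before $x$ form
a line $\lambda$ from $\alpha_i$ to $\alpha_{i+1}$ on which $h<c_i$. By
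\eqref{lyap} and (E), all but finitely many of the values of $h$ on $\lambda$
belong to the two decreasing sequences $(h(f^{-k}(z_i)))_{k\geq0}$ and
$(h(f^{-k}(z_{i+1})))_{k\geq0}$. So $h$ attains its maximum on $\lambda$. By
(B) and (T1), every line from $\omega_{i-1}$ to $\omega_i$ meets $\lambda$.
Therefore
\[
c_{i-1}\leq\max_\lambda h<c_i.\qedhere
\]
\end{proof}

Going once around $\Z/n\Z$ gives $c_0<c_1<\dots<c_n=c_0$, which is absurd. So
$f$ is recurrent. This proves Theorem \ref{rec}, and with it Theorem
\ref{main}.\qed

\end{document}
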